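\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newenvironment{pf}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\medskip}

\title{The 168 Nodes of the Endra\ss\ Octic,\\ Counted by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
A \emph{node} of a surface in complex projective space $\PP_3$ is a
singular point at which the Hessian of a local equation is nondegenerate.
Write $\mu(d)$ for the largest number of nodes on a surface of degree $d$
all of whose singularities are nodes. Endra\ss\ \cite{endrass} found an
octic $X_8$ with exactly $168$ nodes and no other singular point, eight
more than on the octics of Kreiss \cite{kreiss} and Gallarati
\cite{gallarati}. Together with Miyaoka's inequality
$\mu(d)\leq\frac49d(d-1)^2$ for $d\geq4$ \cite{miyaoka}, this gives
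\[
    168\leq\mu(8)\leq174.
\]
The purpose of this note is to prove Endra\ss' theorem, for the same
surface, by a short argument that can be checked by hand.

The proof in \cite{endrass} studies the sections of $X_8$ by its planes of
symmetry. It uses Maple to evaluate thirteen Hessian determinants and to
exclude further singularities on these planes, and it needs a separate
argument for the points off the planes. I am not aware of an earlier proof
without machine computation.

Here we normalize $x^2+y^2=1$. The equation of $X_8$ then separates into
\[
    4\cos^24\theta+f(z,w)=0 .
\]
Moreover $\partial f/\partial z$ is a product of three factors, of degrees
$4$, $2$ and $1$ in $z$, and where one of them vanishes $f$ is a polynomial
in $w$ alone. These three polynomials have $7$, $5$ and $4$ critical points
with value $0$ or $-4$, and the count becomes
\[
    168=4\cdot(4\cdot7+2\cdot5+1\cdot4).
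\]
Both the completeness of this list and the nondegeneracy of its points come
down to Rolle's theorem.

The surface and its coefficients are due to Endra\ss. Counting nodes by
matching the critical values of functions in separate variables is
Chmutov's method \cite{chmutov}, see also \cite{bls}; it is applied there in
an affine chart, and here on the cylinder $x^2+y^2=1$. The splitting of the
equation of a regular polygon into an angular and a radial part is
classical, and appears for instance in Labs' work on septics \cite{labs}.
No result from these papers is needed below.

\section*{Polar Coordinates}
Let $(x:y:z:w)$ be coordinates on $\PP_3$ and put
\[
    u=x+iy,\qquad v=x-iy,\qquad r=uv=x^2+y^2.
\]
Consider an octic $X=\{F=0\}$ of the shape
\begin{equation}\label{shape}
    F=(u^4+v^4)^2+H(r,z,w)
\end{equation}
with a polynomial $H$, and let $f(z,w)=H(1,z,w)$. A complex critical point
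of a polynomial in one or two variables will be called \emph{special} if the
value there is $0$ or $-4$.

\begin{lemma}\label{polar}
Suppose that $f$ has exactly $n$ special critical points, all of them
nondegenerate. Then $X$ has exactly $4n$ singular points with $r\neq0$, and
all of them are nodes.
\end{lemma}
\begin{pf}
The map $(\theta,z,w)\mapsto(\cos\theta:\sin\theta:z:w)$ from $\C^3$ to
$\{r\neq0\}$ is locally biholomorphic, and every point of $\{r\neq0\}$ has
exactly one preimage with $0\leq\operatorname{Re}\theta<\pi$. In these
coordinates $X$ is given by
\[
    4\cos^24\theta+f(z,w)=0 .
\]
The critical points of $4\cos^24\theta=2+2\cos8\theta$ in this strip are
$\theta=k\pi/8$, $k=0,\ldots,7$. They are nondegenerate, four have value $0$
and four have value $4$. A singular point of $X$ is a pair consisting of one
of them and a critical point of $f$ with the opposite value. So there are
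$4n$ singular points. At each of them the Hessian is block diagonal with two
nondegenerate blocks.
\end{pf}

\section*{The Nodes of $X_8$}
Write $q=\sqrt2$. Endra\ss' surface is $X_8=\{F=0\}$, where $F=Q^2-P$ and
\begin{align*}
    P&=64(x^2-w^2)(y^2-w^2)\bigl((x+y)^2-2w^2\bigr)\bigl((x-y)^2-2w^2\bigr),\\
    Q&=16z^4-8z^2\bigl((2+q)r+(1-2q)w^2\bigr)\\
     &\qquad+(4+4q)r^2-(4+14q)rw^2+(1+12q)w^4 .
\end{align*}
Let $R=2r^2-16rw^2+16w^4$. From $u^4+v^4=2r^2-16x^2y^2$ we get
\begin{align*}
    R-(u^4+v^4)&=16(x^2-w^2)(y^2-w^2),\\
    R+(u^4+v^4)&=4\bigl((x+y)^2-2w^2\bigr)\bigl((x-y)^2-2w^2\bigr).
\end{align*}
The product of these is $P$, so $F$ has the shape (\ref{shape}) with
\[
    H=Q^2-R^2.
\]
Next complete the square in $Q$. With $M=4z^2-(2+q)r-(1-2q)w^2$ we have
\begin{equation}\label{square}
    Q=M^2-2r^2-8qrw^2+(16q-8)w^4,
\end{equation}
and therefore
\begin{equation}\label{Hz}
    \frac{\partial H}{\partial z}=32\,Q\,M\,z .
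\end{equation}

For the rest of this section set $r=1$ and $t=w^2$, so that
$R=2-16t+16t^2$. By (\ref{Hz}), every critical point of $f=Q^2-R^2$ lies on
one of three curves in the $(z,w)$--plane. On each of these curves $C_j$ the
function $Q$ equals a polynomial $Q_j(t)$:
\[
\begin{array}{l@{\qquad}l}
    C_0=\{Q=0\}, & Q_0=0,\\[.5ex]
    C_1=\{M=0\}, & Q_1=-2-8qt+(16q-8)t^2,\\[.5ex]
    C_2=\{z=0\}, & Q_2=4+4q-(4+14q)t+(1+12q)t^2.
\end{array}
\]
Put $g_j(t)=Q_j^2-R^2$ and $f_j(w)=g_j(w^2)$, and let $W_j\subset\C$ be the
set of special critical points of $f_j$.

\begin{lemma}\label{onevar}
All special critical points of $f_0$, $f_1$, $f_2$ are nondegenerate, and
\begin{align*}
    W_0&=\bigl\{w\mid w^2\in\{0,\tfrac12,\tfrac{2-q}4,\tfrac{2+q}4\}\bigr\},
        & |W_0|&=7,\\
    W_1&=\bigl\{w\mid w^2\in\{0,\tfrac{1+q}2,\tfrac{2+q}2\}\bigr\},
        & |W_1|&=5,\\
    W_2&=\bigl\{w\mid w^2\in\{2-q,2\}\bigr\},
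        & |W_2|&=4.
\end{align*}
\end{lemma}
\begin{pf}
We first treat the quartics $g_j$, writing a prime for $d/dt$. The cubic
$g_0'=-2RR'$ has three simple roots: $t=(2\pm q)/4$, where $g_0=0$, and
$t=1/2$, where $g_0=-4$.

The quartics $g_1$ and $g_2$ split into linear factors, because
\begin{align*}
    Q_1-R&=-4\bigl(1-(2-q)t\bigr)^2,\\
    Q_1+R&=-8t\bigl(2+q-(1+2q)t\bigr),\\
    Q_2-R&=(4+q-3t)\bigl(q-(4q-5)t\bigr),\\
    Q_2+R&=\bigl(2+q-(3+2q)t\bigr)^2 .
\end{align*}
Their roots, with the double root underlined, are
\[
    g_1\colon\quad 0<\frac{2+q}{1+2q}<\underline{(2+q)/2},
    \qquad\quad
    g_2\colon\quad \underline{2-q}<\frac{4+q}3<\frac q{4q-5}.
\]
Let $j\in\{1,2\}$. The cubic $g_j'$ vanishes at the double root and, by
Rolle's theorem, in each of the two open intervals between consecutive
roots. These three points are therefore all the complex roots of $g_j'$, and
they are simple. Since $g_j$ changes sign at its middle root, one critical
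value is zero, one is positive and one is negative. The negative one is
$-4$, for in both rows of the table
\[
\begin{array}{c|c|cccc}
    j & t       & Q_j & Q_j' & R  & R' \\ \hline
    1 & (1+q)/2 & 4q  & 24   & 6  & 16q\\
    2 & 2       & 24q & 34q  & 34 & 48
\end{array}
\]
we have $Q_jQ_j'=RR'$ and $Q_j^2-R^2=-4$.

Finally $df_j/dw=2w\,g_j'(w^2)$ has only simple roots for $j=0,1,2$, since
the roots of $g_j'$ are simple and nonzero. The additional critical point
$w=0$ is special for $f_0$ and $f_1$ but not for $f_2$, as $g_0(0)=-4$,
$g_1(0)=0$ and $g_2(0)>0$.
\end{pf}

\begin{lemma}\label{twovar}
The polynomial $f$ has exactly $42$ special critical points, all of them
nondegenerate.
\end{lemma}
\begin{pf}
Let $h_0=Q$, $h_1=M$, $h_2=z$ be the equations of the three curves. The
difference $f-f_j=Q^2-Q_j^2$ is divisible by $h_j^2$; for $j=1$ this follows
from (\ref{square}), and in the other cases it is clear. So
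\begin{equation}\label{split}
    f(z,w)=f_j(w)+e_jh_j^2
\end{equation}
with polynomials $e_j$. Hence $f$ and $f_j$ have the same value and the same
differential at every point of $C_j$. It follows that a point $(z,w)$ of
$C_j$ is a special critical point of $f$ if and only if $w\in W_j$.

Let $p\in C_j$ be such a point. Then $p$ lies on neither of the other two
curves. Indeed, the only overlap between the sets of Lemma \ref{onevar} is
$0\in W_0\cap W_1$, and for $w=0$ we have $Q=M^2-2$, so that $Q$ and $M$
cannot both vanish. The $z$--derivatives of $h_0$, $h_1$, $h_2$ are $16Mz$,
$8z$, $1$, and therefore
\[
    \frac{\partial h_j}{\partial z}(p)\neq0 .
\]
Thus for each $w\in W_j$ the polynomial $h_j(\,\cdot\,,w)$ has only simple
roots. Its degree is $4$, $2$, $1$ for $j=0,1,2$, which gives
$4\cdot7+2\cdot5+1\cdot4=42$ distinct points.

By (\ref{split}) the Hessian of $f$ at $p$ is the quadratic form
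\[
    \frac{d^2f_j}{dw^2}\,(dw)^2+2e_j(p)\,(dh_j)^2
\]
in the independent linear forms $dw$ and $dh_j$. The first coefficient is
nonzero by Lemma \ref{onevar}. Exactly one factor of (\ref{Hz}) vanishes at
$p$, and it does so simply in $z$. So $\partial^2f/\partial z^2\neq0$ at
$p$, and the second coefficient is nonzero as well.
\end{pf}

By Lemmas \ref{polar} and \ref{twovar}, the singular locus of $X_8$ outside
$\{r=0\}$ consists of $4\cdot42=168$ nodes.

\section*{$X_8$ is smooth along $x^2+y^2=0$}
The operator $u\,\partial/\partial u-v\,\partial/\partial v$ annihilates
$r=uv$, so (\ref{shape}) gives
\[
    u\frac{\partial F}{\partial u}-v\frac{\partial F}{\partial v}
    =8(u^8-v^8).
\]
A singular point of $X_8$ with $uv=0$ would therefore have $u=v=0$. As
$F(0,0,1,0)=256$, it would be of the form $(0:0:z:1)$. There $R=16$, so
$F=0$ means $Q=\pm16$. On the other hand, by (\ref{Hz}) the condition
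$\partial F/\partial z=0$ forces one of $Q$, $M$, $z$ to vanish, and then $Q$
equals $0$, $16q-8$ or $1+12q$ respectively. None of these numbers is
$\pm16$, so there is no such point. We have proved:

\medskip
\noindent\textbf{Theorem} (Endra\ss). \emph{The singular locus of the octic
$X_8=\{Q^2=P\}\subset\PP_3$ consists of exactly $168$ points, and each of
them is a node. In particular $\mu(8)\geq168$.}

\end{document}
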